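\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Strong and approximate fixed point properties of finite posets and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two questions about fixed points and products of finite structures. First we construct a poset with 77 elements that has the fixed point property but not the strong fixed point property of Duffus and Sauer. Second we show that the strong product of two finite graphs with the approximate fixed point property again has that property. This answers a question from digital topology for all finite digital images. The second result comes from a theorem on posets that contains Roddy's product theorem as a special case.
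\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A poset $P$ has the \emph{fixed point property} if every order-preserving map $P\to P$ has a fixed point. For many years a central problem about this property was whether it passes from $P$ and $Q$ to $P\times Q$; see \cite{schroder}. To find a fixed point of a self-map $f=(f_1,f_2)$ of $P\times Q$, one must solve the system
\begin{equation}
x=f_1(x,y),\qquad y=f_2(x,y).
\label{eq:system}
\end{equation}
The obvious method is to solve the first equation for $x$ and substitute into the second. This works provided that the solution can be chosen to be an order-preserving function of $y$.

With this in mind, Duffus and Sauer \cite{duffussauer} introduced the \emph{strong fixed point property}. Let $P^P$ be the set of order-preserving maps $P\to P$, ordered pointwise. The poset $P$ has the strong fixed point property if there is an order-preserving map $\Phi:P^P\to P$ such that
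\begin{equation}
g(\Phi(g))=\Phi(g)\quad\text{for all }g\in P^P.
\label{eq:selection}
\end{equation}
Dismantlable posets have this property \cite{duffussauer}, as do the smallest non-dismantlable posets with the fixed point property \cite{prs}. For finite posets it is equivalent to the universal fixed point property of the associated topological space \cite{szymik}.

Pickering and Roddy \cite{pickeringroddy} showed that the strong fixed point property is strictly stronger than the ordinary one, and Roddy \cite{roddy} later proved the product theorem for finite posets by a different method. As far as we know, the examples separating the two properties are infinite, and the finite case has remained open. Our first main result decides it.

\begin{thm}
There is a poset with $77$ elements that has the fixed point property but not the strong fixed point property. Its order complex is contractible.
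\label{thm:main1}
\end{thm}

Our second main result concerns graphs. A \emph{graph map} is a function on vertices that takes adjacent vertices to adjacent or equal vertices. Every graph with an edge has a self-map that fixes no vertex, so one asks instead how far the vertices must move. For a finite connected graph $G$ with path metric $d_G$, let
\[\delta(G)=\max_{f}\,\min_{v\in G}\, d_G(v,f(v)),\]
where $f$ ranges over the graph maps $G\to G$. We say that $G$ has the \emph{approximate fixed point property} if $\delta(G)\leq 1$. Nothing is lost by assuming connectedness, since a disconnected graph has a self-map that moves every vertex to another component.

This property is the counterpart of the fixed point property in digital topology, where images are modeled by graphs and continuous functions by graph maps. It goes back to Rosenfeld \cite{rosenfeld}, who established it for digital rectangles, and it was studied systematically in \cite{bekll}. The product used there, called the \emph{normal product}, is the strong product $G\boxtimes H$. If $G\boxtimes H$ has the approximate fixed point property, then so do $G$ and $H$. The converse has been known only in special cases, for instance when one factor is a path; see \cite{boxer2017,boxer2020,bekll}. It is not covered by Roddy's theorem, which concerns exact fixed points. We prove a quantitative form of it.

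\begin{thm}
If $G$ and $H$ are finite connected graphs, then
\[\delta(G\boxtimes H)=\max\{\delta(G),\delta(H)\}.\]
\label{thm:main2}
\end{thm}

\begin{cor}
The normal product of two finite digital images has the approximate fixed point property if and only if both factors do.
\label{cor:afpp}
\end{cor}

The analogous statement in classical topology is false, even for manifolds \cite{husseini}. Theorem \ref{thm:main1} shows that substitution in \eqref{eq:system} is not always possible for finite posets. The proof of Theorem \ref{thm:main2} shows that it is always possible in homology, once we pass to suitable invariant subposets. The same argument gives a short proof of Roddy's theorem, in a form that applies to a single map.

Section \ref{sec:basic} collects the facts we need about homotopy of posets. We prove Theorem \ref{thm:main1} in Section \ref{sec:example}. Section \ref{sec:families} contains two lemmas on families of self-maps, which we use in Section \ref{sec:product} to prove Theorem \ref{thm:main2}. We close with some questions in Section \ref{sec:final}.

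\section{Basic definitions}
\label{sec:basic}

\subsection{Homotopy of posets}

From now on all posets and graphs are finite and nonempty. A \emph{map} of posets is an order-preserving function. Products carry the componentwise order, and subsets carry the induced order. A poset is \emph{connected} if its comparability graph is connected.

\begin{mydef}
Two maps $u,v:P\to Q$ are \emph{homotopic}, written $u\simeq v$, if there are maps $u=u_0,u_1,\ldots,u_k=v$ such that for each $i$ we have $u_i\leq u_{i+1}$ or $u_i\geq u_{i+1}$ pointwise.
\end{mydef}

\begin{mydef}
A \emph{family} of self-maps of $P$, indexed by a poset $T$, is a map $T\times P\to P$, written $(t,x)\mapsto u_t(x)$.
\end{mydef}

Homotopy is compatible with composition. If $(u_t)$ is a family, then so is $(u_t^m)$ for each $m\geq 1$. If $T$ is connected, then all members of the family are homotopic. The next lemma is standard; part (ii) is an instance of the argument of Abian and Brown \cite{abianbrown}.

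\begin{lemma}
Let $u$ be a self-map of $P$.
\begin{enumerate}
\item[(i)] If $N$ is a positive multiple of $|P|!$, then $u^N$ is idempotent and equals $u^{|P|!}$.
\item[(ii)] If $u$ has a fixed point and $v\simeq u$, then $v$ has a fixed point.
\end{enumerate}
\label{lem:basic}
\end{lemma}

\begin{proof}
For $m\geq |P|$, the point $u^m(x)$ is periodic with period at most $|P|$. This gives (i). For (ii) we may assume that $u\leq v$, the other case being dual. If $u(x)=x$, then $x\leq v(x)\leq v^2(x)\leq\cdots$, and this sequence stabilizes at a fixed point of $v$.
\end{proof}

\begin{prop}[Stong \cite{stong}; see also {\cite[Section 1.3]{barmakbook}}]
For every poset $E$ there are a subposet $A$, with inclusion $i:A\to E$, and a map $r:E\to A$ such that $ri=\id_A$, $ir\simeq\id_E$, and the only self-map of $A$ homotopic to $\id_A$ is $\id_A$.
\label{prop:core}
\end{prop}

We call $A$ a \emph{core} of $E$. By composing with an inverse, we see that a self-map of $A$ that is homotopic to an automorphism is equal to that automorphism.

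\subsection{Order complexes}

Let $\Delta(P)$ be the geometric realization of the simplicial complex of chains of $P$. A map $u:P\to Q$ induces a continuous function $\Delta(u):\Delta(P)\to\Delta(Q)$.

\begin{mydef}
Two maps $u,v:P\to Q$ are \emph{weakly homotopic}, written $u\sim v$, if $\Delta(u)$ and $\Delta(v)$ are homotopic. A map $u$ is a \emph{weak equivalence} if $\Delta(u)$ is a homotopy equivalence.
\end{mydef}

\begin{prop}[Quillen {\cite[Section 1]{quillen}}]
We have the following:
\begin{enumerate}
\item[(i)] The projections induce a homeomorphism $\Delta(P\times Q)\to\Delta(P)\times\Delta(Q)$.
\item[(ii)] Homotopic maps are weakly homotopic.
\item[(iii)] A map $\pi:Z\to T$ is a weak equivalence if $\Delta(\pi^{-1}(T_{\leq t}))$ is contractible for every $t\in T$.
\end{enumerate}
\label{prop:quillen}
\end{prop}

By (i), if $u:X\to P$ is a map and $v\sim v':X\to Q$, then $(u,v)\sim(u,v')$ as maps $X\to P\times Q$.

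The \emph{Lefschetz number} $\Lambda(u)$ of a self-map $u$ of $P$ is the alternating sum of the traces of $u_*$ on the rational homology groups of $\Delta(P)$. It depends only on the weak homotopy class of $u$. If some power of $u$ is weakly homotopic to a constant map, then $u_*$ is nilpotent on reduced homology, and so $\Lambda(u)=1$.

\begin{prop}[Baclawski--Bj\"orner \cite{bb}]
If $\Lambda(u)\neq 0$, then $u$ has a fixed point. In particular, if $\Delta(P)$ is contractible, then $P$ has the fixed point property.
\label{prop:lefschetz}
\end{prop}

\section{A finite poset without the strong fixed point property}
\label{sec:example}

In this section we prove Theorem \ref{thm:main1}. We first construct a weak equivalence $\pi:E\to T$ that has no section. We then embed $E$ in a poset $P$ and realize the fibers of $\pi$ as the fixed point sets of a family of self-maps of $P$.

\subsection{A weak equivalence without a section}

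Let $T$ be the graph formed by two cycles of length 10 that share exactly one vertex $o$. It is bipartite and has 19 vertices. Call a vertex \emph{low} if its distance from $o$ is even, and \emph{high} otherwise. We make $T$ a poset by declaring that $p<q$ when $p$ is low, $q$ is high, and $p$ and $q$ are adjacent. We write $d$ for the path metric of $T$.

Since $T$ is bipartite and has girth 10, it has the following property.
\begin{enumerate}
\item[$(*)$] Vertices at distance at most 4 are joined by a unique shortest path. If $p$ and $p'$ are adjacent and both lie within distance 4 of $q$, then one of them is farther from $q$ than the other, and the shortest path from $q$ to the farther one passes through the nearer one.
\end{enumerate}

To each ordered pair $(p,q)$ of adjacent vertices we assign a sign $\eps(p,q)\in\{+,-\}$. If $p\neq o$, then $p$ has two neighbors $q$ and $q'$, and we choose the signs so that $\eps(p,q)\neq\eps(p,q')$. We set $\eps(o,q)=+$ for both neighbors $q$ of $o$ on the first cycle, and $\eps(o,q)=-$ for both neighbors on the second. If $2\leq d(p,q)\leq 4$, then we set $\eps(p,q)=\eps(p,p_1)$, where $p_1$ follows $p$ on the shortest path from $p$ to $q$.

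\begin{mydef}
Let $E$ be the set of symbols $p^s$ with $p\in T$ and $s\in\{+,0,-\}$. Its strict order relations are the following:
\begin{enumerate}
\item[(i)] $p^+<p^0$ and $p^-<p^0$ if $p$ is low;
\item[(ii)] $q^0<q^+$ and $q^0<q^-$ if $q$ is high;
\item[(iii)] $p^s<q^t$ if $p<q$ and
\begin{equation}
s=\eps(p,q)\quad\text{or}\quad t=\eps(q,p).
\label{eq:clause}
\end{equation}
\end{enumerate}
Let $\pi:E\to T$ be the map $\pi(p^s)=p$.
\end{mydef}

This relation is transitive. Indeed, suppose that $p<q$. If $p^s<p^0<q^t$, then $t=\eps(q,p)$, and if $p^s<q^0<q^t$, then $s=\eps(p,q)$. In both cases $p^s<q^t$, and there are no other ways to compose two strict relations.

\begin{lemma}
There is no map $\sigma:T\to E$ with $\pi\sigma=\id_T$.
\label{lem:nosection}
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is such a map. Say that a vertex $p$ \emph{covers} an edge $pq$ if $\sigma(p)=p^{\eps(p,q)}$. By \eqref{eq:clause}, every edge is covered by one of its endpoints. On at least one of the two cycles, $o$ covers no edge. That cycle has ten edges, and each of its nine other vertices covers at most one of them. This is a contradiction.
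\end{proof}

\begin{lemma}
The map $\pi:E\to T$ is a weak equivalence.
\label{lem:piweak}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:quillen}(iii). Let $q\in T$ and $U=\pi^{-1}(T_{\leq q})$. If $q$ is low, then $U$ has the greatest element $q^0$. If $q$ is high, define $c:U\to U$ by $c(q^t)=q^t$ and, for $p<q$,
\[c(p^s)=\begin{cases}q^0&\text{if }s=\eps(p,q)\\ q^{\eps(q,p)}&\text{otherwise.}\end{cases}\]
By \eqref{eq:clause}, $c(x)$ is the least element of $\pi^{-1}(q)$ that is greater than or equal to $x$. Hence $c$ is order-preserving, $c\geq\id_U$, and $c(x)\geq q^0$ for all $x$. In both cases $\id_U$ is homotopic to a constant map, so $\Delta(U)$ is contractible.
\end{proof}

\subsection{Local sections}

Although $\pi$ has no section, each point of $E$ lies on a local section. We now choose these local sections in an order-preserving way.

Call a pair $(p,q)\in T\times T$ \emph{near} if $p$ and $q$ have a common lower bound. Let $\mathcal D$ be the set of pairs that are less than or equal to some near pair. Call a pair \emph{marginal} if it lies in $\mathcal D$ and is not near, and \emph{far} if it does not lie in $\mathcal D$. The near pairs form an up-set of $T\times T$, and so do the far pairs. Hence the marginal pairs form a down-set, as does $\mathcal D$.

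If $(p,q)\in\mathcal D$, then $d(p,q)\leq 4$. If $(p,q)$ is marginal, then also $d(p,q)\geq 2$, since equal or adjacent vertices have a common lower bound.

For $(p,q)\in\mathcal D$ and $s\in\{+,0,-\}$, define an element of $\pi^{-1}(q)$ by
\begin{equation}
D(p^s,q)=\begin{cases}
p^s&\text{if }q=p\\
q^0&\text{if }d(p,q)=1\text{ and }s=\eps(p,q)\\
q^{\eps(q,p)}&\text{otherwise.}
\end{cases}
\label{eq:D}
\end{equation}

\begin{lemma}
The function $D$ is order-preserving on $\{(x,q)\in E\times T:(\pi(x),q)\in\mathcal D\}$.
\label{lem:D}
\end{lemma}

\begin{proof}
The domain is a down-set of $E\times T$, so it is enough to vary one argument at a time.

First fix $x=p^s$, and let $q<q'$. We must verify \eqref{eq:clause} for $D(x,q)$ and $D(x,q')$. Write $\{q,q'\}=\{q_1,q_2\}$, where $q_2$ is farther from $p$ than $q_1$ is. By $(*)$ we have $\eps(q_2,p)=\eps(q_2,q_1)$. If $q_1=p$ and $s=\eps(p,q_2)$, then $D(x,q_1)=q_1^{\eps(q_1,q_2)}$. In every other case $D(x,q_2)=q_2^{\eps(q_2,q_1)}$. Either equality gives \eqref{eq:clause}.

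Next fix $q$, and let $x=p^s$ and $x'=(p')^t$ with $x<x'$. There are three cases.

Suppose that $p=p'$. If $q=p$, then there is nothing to prove. If $d(p,q)\geq 2$, then $D(x,q)=D(x',q)$. If $d(p,q)=1$, then both values lie in $\{q^0,q^{\eps(q,p)}\}$. When $p$ is low, we have $t=0$, so $D(x',q)=q^{\eps(q,p)}$, which is the larger of these two elements because $q$ is high. When $p$ is high, we have $s=0$, so $D(x,q)=q^{\eps(q,p)}$, which is the smaller of the two because $q$ is low.

Suppose that $p<p'$ and $q\in\{p,p'\}$. We treat $q=p$; the case $q=p'$ is dual. If $t=\eps(p',p)$, then $D(x',p)=p^0\geq x$. Otherwise $s=\eps(p,p')$ by \eqref{eq:clause}, and $D(x',p)=x$. Since $D(x,p)=x$, we have $D(x,p)\leq D(x',p)$.

Finally, suppose that $p<p'$ and $q\notin\{p,p'\}$. By $(*)$, the signs $\eps(q,p)$ and $\eps(q,p')$ have a common value $\eps$, so both $D(x,q)$ and $D(x',q)$ lie in $\{q^0,q^\eps\}$. If $q$ is high, then it is not adjacent to $p'$, so $D(x',q)=q^\eps$ is the larger of these elements. If $q$ is low, then it is not adjacent to $p$, so $D(x,q)=q^\eps$ is the smaller.
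\end{proof}

\subsection{The poset}

Let $\overline T=\{\overline p:p\in T\}$ be a copy of the poset $T$, and let
\[P=E\sqcup\overline T\sqcup\{\infty\}.\]
We keep the orders on $E$ and $\overline T$. For $x\in E$ we add the relation $x<\infty$, and the relations $x<\overline q$ for all $q\geq\pi(x)$. Thus $P$ is obtained from the non-Hausdorff mapping cylinder of $\pi$ (see \cite{barmakbook}) by attaching a cone over $E$. It has $57+19+1=77$ elements. We extend $\pi$ to $P\setminus\{\infty\}$ by setting $\pi(\overline p)=p$.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $C=E\sqcup\overline T$. The retraction $z\mapsto\overline{\pi(z)}$ of $C$ onto $\overline T$ is greater than or equal to $\id_C$, so $\pi:C\to T$ is a weak equivalence. By Lemma \ref{lem:piweak}, so is the inclusion $E\to C$. Hence $\Delta(C)$ deformation retracts onto its subcomplex $\Delta(E)$. It follows that $\Delta(P)$ deformation retracts onto the cone $\Delta(E\sqcup\{\infty\})$. Thus $\Delta(P)$ is contractible, and $P$ has the fixed point property by Proposition \ref{prop:lefschetz}.

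For $q\in T$, define $g_q:P\to P$ as follows, where $p=\pi(z)$ when $z\neq\infty$:
\begin{equation}
g_q(z)=\begin{cases}
\overline q&\text{if }z=\infty\text{, or if }(p,q)\text{ is far}\\
\infty&\text{if }z\in\overline T\text{ and }(p,q)\text{ is near}\\
D(z,q)&\text{if }z\in E\text{ and }(p,q)\in\mathcal D\\
q^{\eps(q,p)}&\text{if }z\in\overline T\text{ and }(p,q)\text{ is marginal.}
\end{cases}
\label{eq:g}
\end{equation}
If $(p,q)$ is marginal, then $d(p,q)\geq 2$, so \eqref{eq:D} gives
\begin{equation}
g_q(z)=D(x,q)\quad\text{for every }x\in E\text{ with }\pi(x)=p.
\label{eq:marginal}
\end{equation}

We claim that $(g_q)_{q\in T}$ is a family. Let $z\leq z'$ and $q\leq q'$, and write $p'=\pi(z')$ when $z'\neq\infty$. We show that $g_q(z)\leq g_{q'}(z')$, according to the line of \eqref{eq:g} that defines $g_{q'}(z')$.

Suppose that it is the first line. If $z'=\infty$, then $z\notin\overline T$. If $(p',q')$ is far, then $(p,q)$ is not near. In both cases $g_q(z)$ is not given by the second line, so $g_q(z)\leq\overline q\leq\overline{q'}$.

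Suppose that it is the second line. Then $z\neq\infty$ and $(p,q)\in\mathcal D$, so $g_q(z)$ is not given by the first line. Hence $g_q(z)\leq\infty$.

Suppose that it is the third line. Then $z\in E$ and $(p,q)\in\mathcal D$, and Lemma \ref{lem:D} applies.

Suppose that it is the fourth line. Then $z\neq\infty$, and both $(p,q)$ and $(p',q')$ are marginal. Since $p\leq p'$, there are elements $x\leq x'$ of $E$ with $\pi(x)=p$ and $\pi(x')=p'$. By \eqref{eq:marginal} and Lemma \ref{lem:D},
\[g_q(z)=D(x,q)\leq D(x',q')=g_{q'}(z').\]
This proves the claim.

Now let $z$ be a fixed point of $g_q$. Since $g_q(\infty)=\overline q$, we have $z\neq\infty$. Every value of $g_q$ other than $\infty$ lies over $q$, so $\pi(z)=q$. The pair $(q,q)$ is near, so $g_q(\overline q)=\infty$, and therefore $z\in E$.

If $\Phi:P^P\to P$ were a map satisfying \eqref{eq:selection}, then $\sigma(q)=\Phi(g_q)$ would define a map $T\to E$ with $\pi\sigma=\id_T$. This contradicts Lemma \ref{lem:nosection}.
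\end{proof}

\begin{cor}
Every connected finite simplicial complex is homotopy equivalent to $\Delta(Q)$ for some finite poset $Q$ that has the fixed point property but not the strong fixed point property.
\end{cor}

\begin{proof}
Barmak \cite{barmak} showed that such a complex is homotopy equivalent to $\Delta(B)$ for some finite poset $B$ with the fixed point property. Let $Q=B\times P$. Then $\Delta(Q)$ is homotopy equivalent to $\Delta(B)$, and $Q$ has the fixed point property by Roddy's theorem (see also Corollary \ref{cor:exact}). Let $r:Q\to P$ be the projection, and let $i$ be a map with $ri=\id_P$. If $\Phi$ satisfied \eqref{eq:selection} for $Q$, then $g\mapsto r(\Phi(igr))$ would satisfy it for $P$.
\end{proof}

\section{Invariant subposets and periodic points}
\label{sec:families}

We prove the two lemmas needed for Theorem \ref{thm:main2}. A map with a fixed point can have Lefschetz number $0$. The first lemma removes this difficulty by restricting to a subposet, and it does so for an entire homotopy class at once.

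\begin{lemma}
Let $u$ be a self-map of a poset $W$ that has a fixed point, and let $M$ be a positive multiple of $|W|!$. There is a nonempty subposet $X\subseteq W$ such that every $v\simeq u$ has the following properties:
\begin{enumerate}
\item[(i)] $v(X)\subseteq X$;
\item[(ii)] the restriction $v^M:X\to X$ is homotopic to a constant map.
\end{enumerate}
\label{lem:localize}
\end{lemma}

\begin{proof}
The map $e=u^M$ is idempotent. Let $A$ be a core of $e(W)$. Let $i:A\to W$ be the inclusion, and let $r:W\to A$ be $e$ followed by the retraction of Proposition \ref{prop:core}. Then
\[ri=\id_A,\qquad ei=i,\qquad ir\simeq e.\]
Set $\alpha=rui$. Since $e$ commutes with $u$, for every $m\geq 1$ we have
\begin{equation}
\alpha^m=ru(iru)^{m-1}i\simeq ru(eu)^{m-1}i=ru^mi.
\label{eq:alpha}
\end{equation}
In particular $\alpha^M\simeq\id_A$. Thus $\alpha^M=\id_A$, and $\alpha$ is an automorphism of $A$. The map $iru$ is homotopic to $u^{M+1}$, so it has a fixed point $a$ by Lemma \ref{lem:basic}(ii). This point lies in $A$, and $\alpha(a)=a$.

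Let $\mathcal S$ be the set of self-maps of $W$ that are homotopic to a positive power of $u$. This set is closed under composition, so
\[X=\{w(a):w\in\mathcal S\}\]
is mapped into itself by every member of $\mathcal S$. This gives (i). Note that $a=e(a)\in X$.

If $w\simeq u^m$, then $rwi\simeq\alpha^m$ by \eqref{eq:alpha}. Since $A$ is a core, it follows that $rwi=\alpha^m$, and so $r(w(a))=a$. Hence $ir$ is constant on $X$ with value $a$.

Now let $v\simeq u$. We have $v^M\simeq e\simeq ir$. Every map in a sequence of comparable maps joining $v^M$ to $ir$ is homotopic to $u^M$. Each of them therefore lies in $\mathcal S$ and restricts to a self-map of $X$. These restrictions join $v^M|_X$ to a constant map, proving (ii).
\end{proof}

The second lemma lets us invert, in homology, the projection from the periodic points of a family to its index set. Inverting such a projection is the method of Eilenberg and Montgomery \cite{em} for multivalued maps; see \cite{bmw} for a version for finite spaces.

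\begin{lemma}
Let $(u_t)_{t\in T}$ be a family of self-maps of $X$, and let $M\geq 1$. Suppose that each $u_t^M$ is idempotent and homotopic to a constant map. Let
\[Z=\{(t,x)\in T\times X:u_t^M(x)=x\}.\]
Then the projection $\pi:Z\to T$ is a weak equivalence.
\label{lem:periodic}
\end{lemma}

\begin{proof}
Fix $t\in T$, and let $U=\pi^{-1}(T_{\leq t})$. For each self-map $w$ of $X$, define $c_w:U\to U$ by
\[c_w(s,x)=\bigl(t,u_t^M(w(x))\bigr).\]
If $w\leq w'$, then $c_w\leq c_{w'}$. If $w$ is constant, then so is $c_w$. Hence the map $c=c_{u_t^M}$ is homotopic to a constant map. For $(s,x)\in U$ we have $x=u_s^M(x)\leq u_t^M(x)$, so $\id_U\leq c$. Thus $\Delta(U)$ is contractible, and Proposition \ref{prop:quillen}(iii) applies.
\end{proof}

\section{Approximate fixed points of products}
\label{sec:product}

We deduce Theorem \ref{thm:main2} from a statement about posets, Theorem \ref{thm:product} below. We begin by expressing approximate fixed points of a map as exact fixed points of another map.

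\subsection{Invariant relations}

\begin{mydef}
A relation $R\subseteq P\times P$ is \emph{invariant} if $(x,x')\in R$ implies $(u(x),u(x'))\in R$ for every self-map $u$ of $P$. An \emph{$R$-point} of $u$ is an element $x$ with $(x,u(x))\in R$.
\end{mydef}

\begin{eg}
For $d\geq 0$, let $R_d$ be the set of pairs $(x,x')$ for which there is a sequence $x=x_0,x_1,\ldots,x_d=x'$ in which any two consecutive terms have a common upper bound. Each $R_d$ is invariant. The relation $R_0$ is equality, so an $R_0$-point is a fixed point.
\label{eg:Rd}
\end{eg}

Let $R$ be an invariant relation on $P$, and let $N$ be a positive multiple of $|P|!$. Let $\Omega_R$ be the set of sequences $\xi=(\xi_j)_{j\in\Z/N\Z}$ in $P$ such that $(\xi_j,\xi_{j+1})\in R$ for all $j$, ordered componentwise. A self-map $u$ of $P$ induces a self-map $\widehat u$ of $\Omega_R$, given by
\[\widehat u(\xi)_j=u(\xi_{j-1}).\]
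If $u\leq v$, then $\widehat u\leq\widehat v$. If $M$ is a positive multiple of $N$, then
\begin{equation}
\widehat u^{\,M}(\xi)_0=u^M(\xi_0)=u^N(\xi_0).
\label{eq:hatpower}
\end{equation}

\begin{lemma}
We have the following:
\begin{enumerate}
\item[(i)] If $u$ has an $R$-point, then $\Omega_R$ is nonempty and $\widehat u$ has a fixed point.
\item[(ii)] If $\widehat u(\xi)=\xi$, then $\xi_0$ is an $R$-point of $u$ and $u^N(\xi_0)=\xi_0$.
\item[(iii)] If $u$ has an $R$-point and $v\simeq u$, then $v$ has an $R$-point.
\end{enumerate}
\label{lem:hat}
\end{lemma}

\begin{proof}
If $x$ is an $R$-point of $u$, then so is each $u^m(x)$, by invariance. The sequence $\xi_j=u^{N+j}(x)$, for $j\geq 0$, satisfies $\xi_{j+N}=\xi_j$ by Lemma \ref{lem:basic}(i). It therefore defines an element of $\Omega_R$, which is fixed by $\widehat u$. This proves (i). If $\widehat u(\xi)=\xi$, then $\xi_{j+1}=u(\xi_j)$ for all $j$, which gives (ii). Since $v\simeq u$ implies $\widehat v\simeq\widehat u$, part (iii) follows from (i), (ii) and Lemma \ref{lem:basic}(ii).
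\end{proof}

\subsection{A product theorem for posets}

Let $P$ and $Q$ be connected posets, and let $f=(f_1,f_2)$ be a self-map of $P\times Q$. Let $N$ be a positive multiple of both $|P|!$ and $|Q|!$. Define families $(g_y)_{y\in Q}$ on $P$ and $(h_x)_{x\in P}$ on $Q$ by
\begin{equation}
g_y(x)=f_1(x,y),\qquad h_x(y)=f_2\bigl(g_y^N(x),y\bigr).
\label{eq:gh}
\end{equation}
The point $g_y^N(x)$ is periodic under $g_y$ but need not be fixed. We use it in place of a solution of the first equation in \eqref{eq:system}.

\begin{thm}
Let $R$ and $S$ be invariant relations on $P$ and $Q$, respectively. Suppose that some $g_y$ has an $R$-point and that some $h_x$ has an $S$-point. Then there is a point $(x,y)\in P\times Q$ such that
\[(x,f_1(x,y))\in R\quad\text{and}\quad (y,f_2(x,y))\in S.\]
\label{thm:product}
\end{thm}

\begin{proof}
Form $\Omega_R$ and $\Omega_S$ with the period $N$. Let $M$ be a positive multiple of $N$, $|\Omega_R|!$ and $|\Omega_S|!$. Since $Q$ is connected, the maps $\widehat g_y$ are all homotopic, and one of them has a fixed point by Lemma \ref{lem:hat}(i). The same is true of the maps $\widehat h_x$. Lemma \ref{lem:localize} gives nonempty subposets $X\subseteq\Omega_R$ and $Y\subseteq\Omega_S$ with the following properties:
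\begin{enumerate}
\item[(a)] for every $y\in Q$, the map $\widehat g_y$ preserves $X$, and $\widehat g_y^{\,M}:X\to X$ is homotopic to a constant map;
\item[(b)] for every $x\in P$, the map $\widehat h_x$ preserves $Y$, and $\widehat h_x^{\,M}:Y\to Y$ is homotopic to a constant map.
\end{enumerate}
These $M$th powers are idempotent. Fix $\xi^*\in X$ and $\omega^*\in Y$, and write $x^*=\xi^*_0$ and $y^*=\omega^*_0$. The rest of the proof has three steps.

\emph{Step 1.} Let $k,k^*:X\times Q\to Q$ be the maps
\[k(\xi,y)=h_{\xi_0}(y),\qquad k^*(\xi,y)=h_{x^*}(y).\]
We show that $k\sim k^*$. By (a) and Lemma \ref{lem:periodic}, the projection to $Q$ from
\[Z'=\{(y,\xi)\in Q\times X:\widehat g_y^{\,M}(\xi)=\xi\}\]
is a weak equivalence. Define $\rho,\rho^*:X\times Q\to Z'$ by
\[\rho(\xi,y)=\bigl(y,\widehat g_y^{\,M}(\xi)\bigr),\qquad \rho^*(\xi,y)=\bigl(y,\widehat g_y^{\,M}(\xi^*)\bigr).\]
These maps become equal when composed with the projection, so $\rho\sim\rho^*$. Let $\theta:Z'\to Q$ be given by $\theta(y,\xi)=f_2(\xi_0,y)$. By \eqref{eq:hatpower} and \eqref{eq:gh}, we have $k=\theta\rho$ and $k^*=\theta\rho^*$. Hence $k\sim k^*$.

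\emph{Step 2.} For $m\geq 0$, let $b_m:X\to Q$ be the map $b_m(\xi)=h_{\xi_0}^m(y^*)$. The map $b_0$ is constant, and Step 1 gives
\[b_{m+1}=k\circ(\id_X,b_m)\sim k^*\circ(\id_X,b_m)=h_{x^*}\circ b_m.\]
By induction, $b_M$ is weakly homotopic to a constant map, say with value $y_1$. Let $\kappa:X\to X$ be the map
\[\kappa(\xi)=\widehat g_{b_M(\xi)}(\xi).\]
It is the composition of $(b_M,\id_X):X\to Q\times X$ with the family $(\widehat g_y)$. Hence $\kappa\sim\widehat g_{y_1}|_X$, and (a) implies that $\Lambda(\kappa)=1$.

\emph{Step 3.} By (b) and Lemma \ref{lem:periodic}, the projection $\pi$ to $X$ from
\[Z=\{(\xi,\omega)\in X\times Y:\widehat h_{\xi_0}^{\,M}(\omega)=\omega\}\]
is a weak equivalence. Define $\sigma:X\to Z$ and $F:Z\to Z$ by
\begin{align*}
\sigma(\xi)&=\bigl(\xi,\widehat h_{\xi_0}^{\,M}(\omega^*)\bigr),\\
F(\xi,\omega)&=\bigl(\xi',\widehat h_{\xi'_0}^{\,M}(\widehat h_{\xi_0}(\omega))\bigr),\quad\text{where }\xi'=\widehat g_{\omega_0}(\xi).
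\end{align*}
Both are order-preserving, and both take values in $Z$ by (a), (b) and idempotence. Since $\pi\sigma=\id_X$, the maps $\pi$ and $\sigma$ induce inverse isomorphisms in homology. By \eqref{eq:hatpower}, the $0$th term of $\widehat h_{\xi_0}^{\,M}(\omega^*)$ is $b_M(\xi)$, so $\pi F\sigma=\kappa$. Therefore
\[\Lambda(F)=\Lambda(\kappa)=1,\]
and $F$ has a fixed point $(\xi,\omega)\in Z$ by Proposition \ref{prop:lefschetz}.

Set $x=\xi_0$ and $y=\omega_0$. The first coordinate of the equation $F(\xi,\omega)=(\xi,\omega)$ says that $\widehat g_y(\xi)=\xi$. The second then says that $\omega=\widehat h_x^{\,M+1}(\omega)=\widehat h_x(\omega)$. By Lemma \ref{lem:hat}(ii),
\[(x,g_y(x))\in R,\qquad g_y^N(x)=x,\qquad (y,h_x(y))\in S.\]
Here $g_y(x)=f_1(x,y)$, and the middle equation shows that $h_x(y)=f_2(x,y)$.
\end{proof}

When $R$ and $S$ are equality, the hypothesis of Theorem \ref{thm:product} is also necessary.

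\begin{cor}
Choose any $x_0\in P$ and $y_0\in Q$. The map $f$ has a fixed point if and only if both $g_{y_0}$ and $h_{x_0}$ do.
\label{cor:exact}
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:product}. Conversely, if $f(x,y)=(x,y)$, then $g_y(x)=x$ and $h_x(y)=y$. Since $g_{y_0}\simeq g_y$ and $h_{x_0}\simeq h_x$, Lemma \ref{lem:basic}(ii) applies.
\end{proof}

\begin{remark}
A poset with the fixed point property is connected. Thus Corollary \ref{cor:exact} contains the theorem of Roddy \cite{roddy} that the product of two finite posets with the fixed point property has the fixed point property.
\end{remark}

\subsection{Strong products of graphs}

The vertices of $G\boxtimes H$ are the pairs $(v,w)$ with $v\in G$ and $w\in H$. Two distinct pairs are adjacent if their entries are adjacent or equal in each coordinate. The distance between two pairs is therefore the larger of the distances in the two coordinates.

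Let $\mathcal X(G)$ be the poset of nonempty cliques of $G$, ordered by inclusion. It is connected if $G$ is. A graph map $\phi:G\to G$ induces a self-map $\mathcal X(\phi)$ of $\mathcal X(G)$, which takes a clique to its image.

\begin{lemma}
Let $G$ be a connected graph, let $d\geq 1$, and let $R_d$ be the relation on $\mathcal X(G)$ from Example \ref{eg:Rd}.
\begin{enumerate}
\item[(i)] If $(K,K')\in R_d$, then $d_G(v,v')\leq d$ for all $v\in K$ and $v'\in K'$.
\item[(ii)] If $\delta(G)\leq d$, then every self-map of $\mathcal X(G)$ has an $R_d$-point.
\end{enumerate}
\label{lem:cliques}
\end{lemma}

\begin{proof}
For (i), let $K=K_0,\ldots,K_d=K'$ be cliques such that each $K_j\cup K_{j+1}$ is a clique. Choose $v_j\in K_j$ with $v_0=v$ and $v_d=v'$. Consecutive vertices $v_j$ are adjacent or equal.

For (ii), let $u$ be a self-map of $\mathcal X(G)$. As in \cite{barmak}, choose a vertex $\phi(v)\in u(\{v\})$ for each $v\in G$. For every clique $K$ we have $\phi(K)\subseteq u(K)$. Hence $\phi$ is a graph map and $\mathcal X(\phi)\leq u$. By hypothesis there is a vertex $v$ with $d_G(v,\phi(v))\leq d$, and then $\{v\}$ is an $R_d$-point of $\mathcal X(\phi)$. By Lemma \ref{lem:hat}(iii), $u$ has an $R_d$-point.
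\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $d=\max\{\delta(G),\delta(H)\}$. If a graph map $\phi:G\to G$ moves every vertex a distance of at least $\delta(G)$, then so does the self-map $(v,w)\mapsto(\phi(v),w)$ of $G\boxtimes H$. The same holds for $H$, so $\delta(G\boxtimes H)\geq d$.

We prove the reverse inequality. Suppose first that $d=0$. If $G$ had an edge $ab$, then the graph map taking $a$ to $b$ and every other vertex to $a$ would fix no vertex. Hence $G$ is a single vertex, as is $H$, and $\delta(G\boxtimes H)=0$.

Suppose now that $d\geq 1$, and let $\phi=(\phi_1,\phi_2)$ be a graph map from $G\boxtimes H$ to itself. If $K$ and $L$ are cliques of $G$ and $H$, then $K\times L$ is a clique of $G\boxtimes H$. We therefore obtain a self-map $f$ of $\mathcal X(G)\times\mathcal X(H)$ by setting
\[f(K,L)=\bigl(\phi_1(K\times L),\,\phi_2(K\times L)\bigr).\]
By Lemma \ref{lem:cliques}(ii), the hypotheses of Theorem \ref{thm:product} hold with the relation $R_d$ on each factor. Hence there are cliques $K$ and $L$ such that
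\[\bigl(K,\phi_1(K\times L)\bigr)\in R_d\quad\text{and}\quad\bigl(L,\phi_2(K\times L)\bigr)\in R_d.\]
Choose $v\in K$ and $w\in L$. Lemma \ref{lem:cliques}(i) gives $d_G(v,\phi_1(v,w))\leq d$ and $d_H(w,\phi_2(v,w))\leq d$. Thus $\phi$ moves $(v,w)$ a distance of at most $d$, and $\delta(G\boxtimes H)\leq d$.
\end{proof}

Since $G\boxtimes H$ is connected if and only if $G$ and $H$ are, Corollary \ref{cor:afpp} follows.

\section{Final remarks}
\label{sec:final}

We have not tried to make the poset of Theorem \ref{thm:main1} as small as possible. The cycles of $T$ have length 10 so that $(*)$ holds, and the longest chains of the poset have four elements.

\begin{q}
What is the least size of a poset that has the fixed point property but not the strong fixed point property? Is there a finite example in which every chain has at most three elements?
\end{q}

The choice of product in Theorem \ref{thm:main2} matters. A single edge has $\delta=1$, while its Cartesian square is a 4-cycle, which has $\delta=2$. Finiteness enters the proof through cores and through the Lefschetz number, and we use it for both factors.

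\begin{q}
Does Corollary \ref{cor:afpp} hold when one factor is infinite?
\end{q}

Finally, graph maps are exactly the nonexpansive maps for the path metric, and the strong product carries the maximum metric. This suggests a continuous version of Theorem \ref{thm:main2}. The main obstacle to adapting our proof is that the Lefschetz fixed point theorem fails for general compact metric spaces.

\begin{q}
Suppose that $X$ and $Y$ are compact metric spaces on which every nonexpansive self-map has a fixed point. Is the same true of $X\times Y$ with the maximum metric?
\end{q}

\end{document}
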